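\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\ps}{{\rm ps}}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}

\title{Singlet Structure Functions beyond NNLO:\\ All Orders at Large $n_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the leading large-$n_f$ contributions to the pure-singlet
coefficient functions of $F_2$ and $F_L$ and to the splitting functions
$P_{gq}$ and $P_\ps$. The results are closed formulae in the $\MSb$ scheme,
valid for all Mellin moments and to all orders in $\alpha_s$. Their first new
terms are the $C_Fn_f^3$ parts of the four-loop coefficient functions and the
$C_Fn_f^4$ parts of the five-loop splitting functions.
\end{abstract}

\noindent{\bf Keywords:} Perturbative QCD, structure functions
\qquad {\bf PACS:} 12.38.Bx

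\section*{Introduction}

Predictions for hadron colliders depend on parton densities, and these are
constrained above all by deep inelastic scattering (DIS). Their extraction
requires two ingredients from quantum chromodynamics (QCD), the splitting
functions and the coefficient functions. When the status of
next-to-next-to-leading order (NNLO) calculations was reviewed in 2005
\cite{Klasen}, the leading result was the completion of the singlet splitting
functions and of the longitudinal coefficient function at three loops
\cite{VMV}. The splitting functions have now reached four loops
\cite{Four}. For the four-loop coefficient functions, one knows low moments
\cite{Forcer}, the large-$n_f$ non-singlet terms \cite{BPHV}, and towers of
endpoint logarithms \cite{Logs}. To our knowledge, no color factor of a singlet
coefficient function of $F_2$ or $F_L$ has been obtained for all moments
beyond three loops.

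The aim of this paper is to calculate the terms with the highest power of the
number of flavors $n_f$ in the quark-initiated singlet channel, at every loop
order. We first state the results. We then derive them in two steps, an
all-order mass factorization and an exact four-dimensional phase space
integration. Finally, we compare with fixed-order calculations and evaluate the
first new terms.

\section*{Structure Functions}

At large $n_f$, the non-singlet splitting and coefficient functions have long
been known to all orders \cite{NS}. The singlet results are less complete.
Gracey \cite{Gracey} and Bennett and Gracey \cite{BG} obtained the two
eigenvalues of the evolution matrix, while its individual entries were
separated at four loops by a fixed-order calculation \cite{DRUVV}. The closest
work on the coefficient functions is that of Stein {\it et al.} \cite{Stein}
and Smye \cite{Smye}. They studied the same diagrams as we do, but expanded
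them at small gluon virtuality in order to find the first renormalon poles.
The perturbative coefficients require in addition the complete Borel transform
and the $\MSb$ subtractions. We supply both.

We take moments $\int_0^1dx\,x^{N-1}$ with ${\rm Re}\,N>1$, identify the
renormalization and factorization scales with $Q$, and define
\[
 a_s=\frac{\alpha_s}{4\pi},\qquad \lambda=\frac23\,n_fa_s .
\]
The singlet part of $F_a/x$, $a=2,L$, is
$\langle e^2\rangle[(C_{a,\rm ns}+C_{a,\ps})\,q_s+C_{a,g}\,g]$. The densities
evolve in $\ln\mu^2$ with the matrix $P_{ij}$, where
$P_{qq}=P_{\rm ns}+P_\ps$. At one loop, $P_{qg}=\lambda P_0$ and
$C_{a,g}=\lambda b_a$ with
\[
 P_0=\frac{3(N^2+N+2)}{N(N+1)(N+2)},\qquad b_L=\frac{12}{(N+1)(N+2)},\qquad
 b_2=b_L+\frac3{N^2}-P_0\,(1+S_1).
\]
All harmonic sums $S$ have the argument $N$.

The collinear singularities are described by two functions,
\begin{align}
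 E(\lambda)&=\sum_{n\ge0}E_n\lambda^n
 =2\,G(\lambda)\,(N^2+N+2-2\lambda)\,
 \frac{\Gamma(N-1)\,\Gamma(1-\lambda)}{\Gamma(N+2-\lambda)},\label{E}\\
 m(\lambda)&=\sum_{n\ge0}m_n\lambda^n
 =\frac{G(\lambda)\,R(\lambda)\,\Gamma(N-1)\,\Gamma(4-2\lambda)}
 {(1-\lambda)(N-\lambda)(N+1-\lambda)\,\Gamma(N+3-2\lambda)},\label{m}
\end{align}
where
\begin{align*}
 G(\lambda)&=(1-2\lambda)\Big(1-\frac{2\lambda}3\Big)
 \frac{\Gamma(1-2\lambda)}{\Gamma(1+\lambda)\,\Gamma^3(1-\lambda)},\\
 R(\lambda)&=(N^2+N+2-2\lambda)\big[N^2+N+2-4\lambda(N+1-\lambda)\big]
 +8\lambda(N-\lambda)(N+1-\lambda).
\end{align*}
The hard scattering is described by functions of a Borel variable $u$. With
\[
 v=N-u,\quad U=uv,\quad \omega=v-u,\quad
 B(u)=\sum_{k\ge1}\frac{(-1)^{k-1}}{(u+k)^2},\quad \Psi=B(u)-B(v),
\]
they are
\begin{align}
 \Phi_L&=\frac{24}{(N-1)(N+3)(\omega^2-4)}\bigg[\frac{8U\Psi}{(N+1)\,\omega}
 \nonumber\\*&\hspace{25mm}
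 +\frac{(N-2)(N+3)(N^2+N+2)-4N(N+3)U-4U^2}{U\,(U+N+1)^2}\bigg],\label{PhiL}\\
 \Phi_\Sigma&=\frac{12}{(N-1)(\omega^2-4)}\bigg[-\frac{8(N-2)\Psi}{(N+1)\,\omega}
 \nonumber\\*&\hspace{25mm}
 +\frac{(N-2)(N^2+N+2)^2-8N(N^2-N+2)U+4(5N-6)U^2}{U^2\,(U+N+1)^2}\bigg],
 \label{PhiS}
\end{align}
and $\Phi_2=(3\Phi_L+\Phi_\Sigma)/2$. The poles at $\omega=0,\pm2$ are
spurious. We denote by $\Phi_{a,k}$ the coefficient of $u^k$ in the Laurent
expansion of $e^{-5u/3}\,\Phi_a$ around $u=0$ at fixed $N$.

Our main result is that, up to lower powers of $n_f$ at each order in $a_s$,
\begin{equation}
 \boxed{\;C_{a,\ps}=C_F\sum_{n\ge2}a_s^n\Big(\frac{2n_f}3\Big)^{n-1}
 \Big[(n-1)!\,\Phi_{a,n-2}-b_aE_{n-1}
 +\delta_{a2}\Big(P_0E_n-\frac{m_n}n\Big)\Big].\;}
 \label{main}
\end{equation}
To the same accuracy, the splitting functions are
\begin{equation}
 P_{gq}=a_sC_F\,\frac{d}{d\lambda}\big[\lambda E(\lambda)\big],\qquad
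 P_\ps=a_sC_F\,m(\lambda)-P_0\,P_{gq}.\label{split}
\end{equation}
The combination $P_{qq}+P_0P_{gq}$ is the eigenvalue calculated in
\cite{Gracey}. The function $m$ is therefore not new, but the separation of
the two entries is. Since the eigenvalue of \cite{BG} is $P_{gg}-P_0P_{gq}$,
Eq.~(\ref{split}) also allows one to isolate $P_{gg}$.

\section*{Bubble chains and mass factorization}

The extraction of $\MSb$ functions from chains of quark bubbles goes back to
\cite{PMP}, and their representation as an average over a running coupling was
developed in \cite{Neubert}. We combine the two ideas in $4-2\eps$ dimensions
and include the mixing with the gluon.

At fixed $\lambda$, each gluon propagator counts as $1/n_f$, and each closed
quark loop or gluon self-interaction as $n_f$. The pure-singlet amplitude thus
starts at order $1/n_f$. At this order it consists of a quark box, joined to
the incoming quark by two bubble chains with the same space-like momentum $k$
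\cite{Stein}. Graphs with the two photons on different quark lines need three
gluons and are of order $1/n_f^2$.

Let $K^2=-k^2$ and $t=K^2/Q^2$. The bare coupling, with the usual $\MSb$
factor absorbed, is $\lambda_0=Q^{2\eps}\lambda/(1-\lambda/\eps)$. Summing a
chain replaces $\lambda_0K^{-2\eps}$ by $w/\Pi$, where
\[
 \frac1w=\frac{K^{2\eps}}{\lambda_0\Pi}+\frac1\eps,\qquad
 \Pi=6e^{\gamma_E\eps}\,\frac{\Gamma(1+\eps)\Gamma^2(2-\eps)}{\Gamma(4-2\eps)}
 =1+\frac53\eps+\ldots
\]
It follows that
\begin{equation}
 \frac{dw}{d\ln t}=w(w-\eps),\qquad w(t_0)=\lambda,\qquad
 t_0=\Pi^{1/\eps}\ \to\ e^{5/3}\quad(\eps\to0).\label{run}
\end{equation}

Let $p$ and $q$ be the momenta of the incoming quark and photon, and
$z=k\cdot(q+xp)/p\cdot q$. The box is transverse, so the spin-averaged tensor
of the quark line reduces to $4p_\mu p_\nu-K^2g_{\mu\nu}$. The phase space of
the scattered quark is
$dz\,dK^2\,[(1-z)K^2/4\pi]^{-\eps}/[16\pi^2\Gamma(1-\eps)]$. With
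$\kappa=3C_F/(2n_f)$, the unfactorized structure function is therefore
\begin{align}
 \hat F_{a,\ps}&=\kappa\int_0^\infty\frac{dt}t\,\frac{w^2}{\Pi^2}\,t^\eps\,
 \varphi_a(t,\eps),\label{bare}\\
 \varphi_a&=\frac{e^{\gamma_E\eps}}{\Gamma(1-\eps)}\int dx\,x^{N-1}\int
 \frac{dz}{(1-z)^\eps}\Big(\frac{4p_\mu p_\nu}{K^2}-g_{\mu\nu}\Big)
 {\cal B}_a^{\mu\nu}.\label{phi}
\end{align}
Here $\lambda_0Q^{-2\eps}{\cal B}_a^{\mu\nu}$ is the cut box. For an
unpolarized on-shell gluon its moments are
\[
 \hat F_{a,g}=\lambda_0Q^{-2\eps}\big[b_a(\eps)-\delta_{a2}P_0/\eps\big],
 \qquad b_a(0)=b_a,
\]
which corresponds to $C_{a,g}=\lambda b_a(\eps)+O(1/n_f)$.

For $t>0$ the function $\varphi_a$ is regular at $\eps=0$. For $t\to\infty$ it
falls like a power, since $x<1/t$. All collinear poles thus come from
$t\to0$. In this limit, (\ref{phi}) becomes a convolution of the box with the
fluxes $4(1-z)/z+2(1-\eps)z$ of transverse and $4(1-z)/z$ of longitudinal
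gluons. Including the phase space factor, their moments are
\[
 \{{\cal E}_T,{\cal E}_L\}=
 \frac{2(1-\eps)e^{\gamma_E\eps}\,\Gamma(N-1)}{\Gamma(N+2-\eps)}\,
 \big\{N^2+N+2-2\eps,\ 2(N+1-\eps)\big\}.
\]
By one-loop collinear factorization, the box is its on-shell value plus, for
$a=2$, the bare quark density in the virtual gluon, up to powers of $t$. For
momentum fraction $z=1-\bar z$ and transverse momentum $l$, the densities for
the two polarizations are
\[
 \frac{3\lambda_0e^{\gamma_E\eps}}{\Gamma(1-\eps)}\int_0^\infty
 \frac{dl^2\,l^{-2\eps}}{(l^2+z\bar zK^2)^2}\,
 \Big\{l^2\Big(1-\frac{2z\bar z}{1-\eps}\Big),\ 4z^2\bar z^2K^2\Big\}.
\]
Their moments are $\lambda_0K^{-2\eps}{\cal Q}_{T,L}/\eps$ with
\[
 \{{\cal Q}_T,{\cal Q}_L\}=
 \frac{3e^{\gamma_E\eps}\Gamma(1+\eps)\Gamma(2-\eps)\Gamma(N-\eps)}
 {\Gamma(N+3-2\eps)}\,
 \big\{N^2+N+2-4\eps(N+1-\eps),\ 4\eps(N-\eps)\big\}.
\]
Comparison with (\ref{E}) and (\ref{m}) shows that ${\cal E}_T=\Pi\,E(\eps)$
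and ${\cal E}_T{\cal Q}_T+{\cal E}_L{\cal Q}_L=\Pi^2m(\eps)$. The asymptotic
form of $\varphi_a$ is hence
\begin{equation}
 \varphi_a^{\rm as}=\Pi\,E(\eps)\Big[b_a(\eps)-\delta_{a2}\frac{P_0}\eps\Big]
 +\delta_{a2}\,\Pi^2\,\frac{m(\eps)}\eps\,t^{-\eps}.\label{as}
\end{equation}
Its pole cancels because $m_0=P_0E_0$.

We add and subtract $\theta(t_0-t)\varphi_a^{\rm as}$ in (\ref{bare}). The
subtracted integral $I_a$ converges at each order in $\lambda$, uniformly near
$\eps=0$. It can be evaluated in four dimensions, where
$w=\lambda/[1-\lambda\ln(t/t_0)]$. Define
\begin{equation}
 \Phi_a=\int_0^\infty dt\;t^{u-1}\,\varphi_a(t,0).\label{Phidef}
\end{equation}
The integrals of $(t/t_0)^u$ and $(t/t_0)^u\ln(t/t_0)$ with measure $dt/t$
over $t<t_0$ are pure poles in $u$. The subtraction therefore removes exactly
the polar part of $t_0^{-u}\Phi_a$, and the expansion of $w^2$ gives
\begin{equation}
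 I_a\big|_{\eps=0}=\sum_{n\ge2}(n-1)!\,\Phi_{a,n-2}\,\lambda^n.\label{I}
\end{equation}

For the added term we take $\eps<0$, so that $w\to0$ as $t\to0$.
Equation~(\ref{run}) then gives
\[
 \int_0^{t_0}\frac{dt}t\,w^2t^\eps=-\frac{\Pi\,\lambda^2}{\eps-\lambda},\qquad
 \int_0^{t_0}\frac{dt}t\,w^2=\lambda-\eps\int_0^\lambda\frac{dw}{\eps-w},
\]
and consequently
\begin{equation}
 \frac{\hat F_{a,\ps}}\kappa=I_a-\frac{\lambda^2b_a(\eps)E(\eps)}{\eps-\lambda}
 +\delta_{a2}\bigg[\frac{\lambda P_0E(\eps)}{\eps-\lambda}
 +\lambda\,\frac{m(\eps)-P_0E(\eps)}\eps
 -\int_0^\lambda\frac{m(\eps)\,dw}{\eps-w}\bigg].\label{bare2}
\end{equation}
This is an identity of power series in $\lambda$, in which
$1/(\eps-\lambda)=\sum_k\lambda^k/\eps^{k+1}$ consists of pure poles.

At order $1/n_f$, mass factorization reads
\[
 \hat F_{a,\ps}=C_{a,\ps}+\lambda b_a(\eps)\,\Gamma_{gq}+\delta_{a2}\Gamma_\ps,
\]
where $C_{a,\ps}$ is finite and the transition functions $\Gamma$ are pure
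poles. The quotient $[E(\eps)-E(\lambda)]/(\eps-\lambda)$ is regular, as is the
analogous quotient for $m$. The equation for $a=L$ thus fixes $\Gamma_{gq}$,
and the one for $a=2$ then fixes $\Gamma_\ps$:
\[
 \Gamma_{gq}=-\kappa\,\frac{\lambda E(\lambda)}{\eps-\lambda},\qquad
 \Gamma_\ps=\kappa\bigg[\frac{\lambda P_0E(\lambda)}{\eps-\lambda}
 -\int_0^\lambda\frac{m(w)\,dw}{\eps-w}\bigg].
\]
The splitting functions are obtained by applying $-\lambda\,d/d\lambda$ to the
coefficients of $1/\eps$, which proves (\ref{split}). The remainder at
$\eps=0$ is
\begin{align*}
 \frac{C_{a,\ps}}\kappa={}&I_a-\lambda b_a\,[E(\lambda)-E_0]\\
 &+\delta_{a2}\bigg\{P_0\,[E(\lambda)-E_0-\lambda E_1]
 -\int_0^\lambda\frac{dw}w\,[m(w)-m_0-wm_1]\bigg\}.
\end{align*}
Together with (\ref{I}), this is (\ref{main}). It remains to show that the
integrals (\ref{Phidef}) are given by (\ref{PhiL}) and (\ref{PhiS}).

\section*{Quark pair production by virtual gluons}

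The box with two space-like bosons is familiar from two-photon physics, and we
use the polarization decomposition of \cite{Budnev}. The integrations become
elementary in terms of three rapidities,
\[
 t=e^{-2\rho},\qquad k\cdot q=KQ\cosh\eta,\qquad Y=e^\chi=\frac Q{xK}.
\]
We choose units $KQ=1$ and abbreviate
\[
 r=K^2=e^{-\rho},\quad h=\cosh\rho,\quad c=\cosh\eta,\quad s=\sinh\eta,\quad
 H=\cosh\chi .
\]
The squared mass of the pair is $W^2=2(c-h)$, and $1-z=\delta/Y$ with
$\delta=2(H-c)$. The physical region is thus $|\rho|<\eta<\chi$, and
$dz=2\,dc/Y$.

In the rest frame of the pair, let $c_\theta$ and $s_\theta$ be the cosine and
sine of the angle between quark and gluon. The two quark propagators have the
denominators $-(c\mp sc_\theta)$, with product
$\Delta=c^2s_\theta^2+c_\theta^2$. We label the transverse polarizations in
and normal to the scattering plane by 1 and 2. The longitudinal ones, labeled
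0, can be replaced by $(k+q)/(Qs)$ for the gluon and $(k+q)/(Ks)$ for the
photon, owing to current conservation. For one quark helicity, the sum of the
two tree graphs is $2M_{ij}/\Delta$, with the gluon index first:
\begin{align*}
 M_{00}&=-W^2c_\theta s_\theta,& M_{11}&=(s^2-cW^2)c_\theta s_\theta,&
 M_{22}&=s^2c_\theta s_\theta,\\
 M_{10}&=\frac WK(cs_\theta^2+rc_\theta^2),& M_{20}&=-i\frac WK\,rc_\theta,&
 M_{21}&=ic(c-r)s_\theta,\\
 M_{01}&=-\frac WQ(cs_\theta^2+c_\theta^2/r),& M_{02}&=i\frac WQ\,c_\theta/r,&
 M_{12}&=ic(c-1/r)s_\theta.
\end{align*}
The other helicity gives the complex conjugates. The tensor
${\cal B}_a^{\mu\nu}$ is $6\langle M^{\mu\alpha}M^{\nu\beta*}/\Delta^2\rangle$,
averaged over the solid angle and contracted with $4x^2p_\alpha p_\beta/Q^2$
for $a=L$ or with $-g_{\alpha\beta}$ for $a=\Sigma$. In four dimensions,
$F_2=(3F_L+F_\Sigma)/2$.

Let $\ell=\eta/s$ and $f=c\ell$, and let a prime denote $d/dc$ at fixed $h$
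and $H$. These functions obey $s^2\ell'=1-f$, and hence
\begin{equation}
 s^2\ell''+3c\ell'+\ell=0,\qquad s^2f'''+5cf''+3f'=0.\label{ode}
\end{equation}
The required angular averages are
\[
 \Lambda=\Big\langle\frac1\Delta\Big\rangle=\frac\ell c,\qquad
 I=\Big\langle\frac{c_\theta^2}{\Delta^2}\Big\rangle=\frac{f'}{2c},\qquad
 X=\Big\langle\frac{c_\theta^2s_\theta^2}{\Delta^2}\Big\rangle
 =\frac{\ell''}{2c},\qquad
 \Big\langle\frac{c^2s_\theta^2}{\Delta^2}\Big\rangle=\Lambda-I.
\]
We write $\sigma_{LL}$, $\sigma_{TL}$, $\sigma_{LT}$ and $\sigma_{TT}$ for
$\langle|M|^2/\Delta^2\rangle$, averaged over the transverse polarizations.
Since $p$ enters both projectors, we also need two correlations along its
transverse direction $n$, namely
$\sigma_\parallel=\langle|M_{nn}|^2/\Delta^2\rangle$ and
$\tau=2\,{\rm Re}\langle(M_{00}M_{nn}^*+M_{n0}M_{0n}^*)/\Delta^2\rangle$.
The amplitudes give
\begin{align*}
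 \sigma_{LL}&=W^4X,&
 \sigma_{TL}&=\sigma_{LT}=\tfrac12W^4X+2hW^2I,\\
 \sigma_{TT}&=\tfrac14W^4X-(s^2-hW^2)\ell',&
 \sigma_\parallel&=\tfrac38W^4X+\tfrac14W^4I+(s^2-hW^2)s^2X,\\
 \tau&=2cW^4X+4W^2\ell'.
\end{align*}

The vector $2p/K$ has the components $(Y-c)/s$ and $(cY-1)/s$ along the
longitudinal polarizations of gluon and photon. Its squared transverse length
is $Y\xi$, where $\xi=\delta/s^2$. Equations (\ref{phi}) and (\ref{Phidef})
therefore become
\begin{equation}
 \Phi_a=24\int_{-\infty}^\infty d\rho\,e^{\omega\rho}\int_{|\rho|}^\infty
 d\chi\,e^{-(N+1)\chi}\,J_a,\qquad J_a=\int_h^Hdc\,A_a,\label{triple}
\end{equation}
with
\begin{align*}
 A_L&=(1+\xi/Y)\big[Y\xi\,\sigma_{LL}+(Y\xi+2)\sigma_{TL}\big]
 +\xi^2(\sigma_{LT}+\sigma_\parallel)+\frac{2\xi}Y\sigma_{TT}
 +\xi(1+c\xi)\,\tau,\\
 A_\Sigma&=Y\xi\,(2\sigma_{LT}-\sigma_{LL})
 +(Y\xi+2)(2\sigma_{TT}-\sigma_{TL}).
\end{align*}
We set $V=-\delta\,(\ell'+hW^2X)$ and use $Y+1/Y=2c+s^2\xi$ to find
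\begin{align*}
 A_\Sigma={}&2YV+4(f-1)-2hW^2(\Lambda-\ell'),\\
 A_L={}&2V/Y+W^4X+4hW^2I+\xi\big[cW^4(5X-2I)+4s^2W^2(I-X)\big]\\
 &+\xi^2\big[(\tfrac78W^4-cs^2W^2)(5X-2I)+s^2W^4(4X-I)+s^4X\big].
\end{align*}
The inverse powers of $s$ cancel, since (\ref{ode}) implies
\[
 X-I=\frac{f''}2,\qquad 5X-2I=-\frac{s^2f'''}{2c},\qquad
 \frac78(5X-2I)+s^2(4X-I)=\frac{s^4(cf''''-f''')}{16c}.
\]
This leaves
\[
 A_L=\frac{2V}Y+\frac12(W^4f')'-\frac\delta2(W^4f'')'
 +\frac{\delta^2}{16}(W^4f'')''+(\delta^2-W^4)\frac{f'}{2c}
 -\delta^2W^4\frac{f'''}{16c}.
\]

The factors $1/c$ are reduced to $\Lambda$ by
\[
 f'/c=\Lambda+\ell',\qquad \ell''/c=\Lambda+\ell'+f'',\qquad
 f'''/c=3(\Lambda+\ell'+f'')+\ell'''.
\]
After integration by parts, we need only $\int\ell\,dc=\eta^2/2$, the identity
\[
 (c^js^2\ell)'=c^j+\big[(j+1)c^{j+1}-jc^{j-1}\big]\ell\qquad(j=0,1,2),
\]
and one non-elementary integral,
\[
 Z=\int_h^H\Lambda\,dc=\int_{|\rho|}^\chi\frac{\eta\,d\eta}{\cosh\eta}.
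\]
The result is
\begin{align*}
 J_L={}&2V_+/Y+(2H^2-2h^2-3H^2h^2)Z+(2-3h^2)\chi\sinh\chi\\
 &-(2-3H^2)\rho\sinh\rho+(H-h)(3Hh-2),\\
 J_\Sigma={}&2YV_-+4\big[h^2Z-h(\chi^2-\rho^2)+\chi\sinh\chi-\rho\sinh\rho
 -2(H-h)\big],\\
 V_\pm={}&2h^2HZ-\chi^2+\rho^2+2h\chi\sinh\chi-2H\rho\sinh\rho
 -2h(H-h)(1\mp\chi).
\end{align*}

In the variables $x=e^{\rho-\chi}$ and $y=e^{-\rho-\chi}=xt$, which were also
used in \cite{Stein}, Eq.~(\ref{triple}) is a double Mellin transform,
\[
 \Phi_a=12\int_0^1dx\,x^{v-1}\int_0^1dy\,y^{u-1}\,J_a/Y .
\]
Its integrands are symmetric under $x\leftrightarrow y$:
\begin{align*}
 \frac{J_L}Y={}&\Big(2H^2+\frac{2h^2}{Y^2}-3H^2h^2\Big)\frac ZY-2xy\ln x\ln y
 +\frac{(1-x)(1-y)}8\Big(\frac3x+\frac3y-8-5x-5y\Big)\\
 &-\Big\{\frac{1-x}{16}\Big[\frac3y-1+23y-5y^2+(1+y)\Big(5x-\frac3x\Big)\Big]
 \ln y+(x\leftrightarrow y)\Big\},\\
 \frac{J_\Sigma}Y={}&2h^2(Y^2+3)\frac ZY-2(1+x+y)\ln x\ln y
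 -(1-x)(1-y)\Big(\frac1x+\frac1y+4\Big)\\
 &-\Big\{\frac{1-x}2\Big[5+2y-\frac1y+\frac{1+y}x\Big]\ln y
 +(x\leftrightarrow y)\Big\}.
\end{align*}
We integrate term by term at large ${\rm Re}\,u$ and ${\rm Re}\,v$ and continue
analytically. Performing the $\eta$ integral last shows that $Z/Y$ has the
transform $\Psi/[(N+1)\omega]$. The factors $Y^{-2}=xy$, $4H^2=2+xy+1/(xy)$ and
$4h^2=2+x/y+y/x$ shift $u$ and $v$ by integers, and the shifts are undone with
$B(u)+B(u-1)=1/u^2$. On the coefficient of $\Psi$, they act as
\[
 Y^{\mp2}:\ \frac1{N+1}\to\frac{-1}{N+1\pm2},\quad
 H^2:\ \frac1{N+1}\to\frac{-2}{(N^2-1)(N+3)},\quad
 h^2:\ \frac1\omega\to\frac{-2}{\omega(\omega^2-4)}.
\]
This gives the terms with $\Psi$ in (\ref{PhiL}) and (\ref{PhiS}).

The remaining terms form a rational function $12{\cal R}_a$, which is most
easily assembled from its poles in $u$ at fixed $N$. It is symmetric in $u$ and
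$v$ and is $O(u^{-3})$ term by term. It is therefore a function of $U$ that
falls like $U^{-2}$. The poles at $u=1$ and $u=-2$ cancel, in each case by the
identity
\[
 \frac1{v^2}+\frac1{(v+1)^2}=\frac2{v(v+1)}+\frac1{v^2(v+1)^2}.
\]
With $D_j=1/(N+j)$, the polar parts at $u=0$ are
\begin{align*}
 {\cal R}_L:\quad&\frac2u\big[\tfrac13D_{-1}-D_0+\tfrac23D_2+D_1^2\big],\\
 {\cal R}_\Sigma:\quad&\frac1{u^2}\big[\tfrac43(D_{-1}-D_2)+D_0-D_1-2D_0^2
 -2D_1^2\big]\\
 &+\frac1u\big[\tfrac89D_{-1}-4D_0+6D_1-\tfrac{26}9D_2+2D_0^2-2D_1^2
 -\tfrac83D_2^2-4D_0^3-4D_1^3\big],
\end{align*}
and the coefficients of $1/(u+1)^2$ are
\[
 {\cal R}_L:\ -\tfrac23D_0+2D_1-\tfrac43D_3-2D_2^2,\qquad
 {\cal R}_\Sigma:\ 2D_0-D_1-D_2-2D_1^2.
\]
Apart from the mirror poles in $v$, there are only simple poles at
$\omega=\pm2$. Each transform was regular there before the shifts were undone.
These poles must therefore cancel against the terms with $\Psi$, where
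$\Psi|_{\omega=2}=16(N+1)/[N^2(N+2)^2]$.

Over the denominators in (\ref{PhiL}) and (\ref{PhiS}), the numerators of
${\cal R}_L$ and ${\cal R}_\Sigma$ have at most degree two and three in $U$.
We have found three and four linear conditions on them, respectively. Their
unique solutions are the numerators stated there, which completes the
derivation.

\section*{Four- and five-loop results}

No multi-loop input has been used above, so published fixed-order results
provide independent tests. For even $N$, the expansion of (\ref{main}) in
harmonic sums follows from
\[
 \Psi=-\sum_{j\ge0}(j+1)\,S_{-j-2}\,u^j
 -4\sum_{j\ge1}j\,(1-4^{-j})\,\zeta_{2j+1}\,u^{2j-1}.
\]
Table~\ref{tab} shows the two lowest moments. The eight two- and three-loop
entries agree with \cite{Moments} in all digits shown. The four-loop values at
$N=2$ are, in exact form,
\begin{align*}
 C_{L,\ps}\big|_{a_s^4C_Fn_f^3}&=-\frac{328484}{10935}-\frac{2944}{405}\zeta_3,&
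 C_{2,\ps}\big|_{a_s^4C_Fn_f^3}&=-\frac{43421}{10935}-\frac{128}{15}\zeta_3
 +\frac{16}9\zeta_4 .
\end{align*}

\begin{table}[h]
\centering
\begin{tabular}{lrrr}
\hline
 & $n=2$ & $n=3$ & $n=4$\\
\hline
$C_{L,\ps}$, $N=2$ & $-3.95062$ & $17.91327$ & $-51.7035$\\
$C_{L,\ps}$, $N=4$ & $-0.69452$ & $2.34801$ & $-6.6240$\\
$C_{2,\ps}$, $N=2$ & $-2.18930$ & $3.32550$ & $-16.4057$\\
$C_{2,\ps}$, $N=4$ & $0.48583$ & $-2.20863$ & $3.6193$\\
\hline
\end{tabular}
\caption{\label{tab}Coefficients of $a_s^nn_f^{n-1}$ in Eq.~(\ref{main}) for
$C_F=4/3$.}
\end{table}

The dependence on $N$ is tested by the first infrared renormalon. The
coefficient of $1/(u+1)^2$ in $\Phi_L$ is the moment of
\[
 -\frac8{5x}\big(2-15x^2+10x^3+3x^5-15x^3\ln x\big),
\]
which has the $x$ dependence of the logarithmic power correction in
Eq.~(4.35) of \cite{Smye}.

For the splitting functions, Eq.~(\ref{E}) gives
\[
 E_n=\frac{2(N^2+N+2)}{(N-1)N(N+1)}\,T_n
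 +\sum_{j=1}^n\frac{2\,T_{n-j}}{(N+1)^{j+1}},
\]
where $T_n$ are the Taylor coefficients of
$G(\lambda)\prod_{j=1}^N(1-\lambda/j)^{-1}$:
\begin{align*}
 T_0&=1,\qquad T_1=S_1-\tfrac83,\qquad T_2=S_{1,1}-\tfrac83S_1+\tfrac43,\\
 T_3&=S_{1,1,1}-\tfrac83S_{1,1}+\tfrac43S_1+2\zeta_3,\\
 T_4&=S_{1,1,1,1}-\tfrac83S_{1,1,1}+\tfrac43S_{1,1}
 +2\zeta_3\big(S_1-\tfrac83\big)+3\zeta_4 .
\end{align*}
At four loops, $P_{gq}$ then coincides with Eq.~(3.13) of \cite{DRUVV} for all
$N$, with $\gamma=-P$. The $a_s^4n_f^3$ coefficients of $P_\ps$ at $N=2$ and
$4$ are $-4.46696$ and $-0.30608$ for $C_F=4/3$, again in agreement with
\cite{DRUVV}. The pole at $N=1$ gives the small-$x$ limit to all orders,
\[
 xP_\ps(x)\ \to\ -8a_sC_F\,\lambda\frac d{d\lambda}\frac{G(\lambda)}{1-\lambda}.
\]
Its four-loop term is $-19.6341\,a_s^4n_f^3$, as found in \cite{GMSY}.
The five-loop terms are, for all $N$,
\begin{equation}
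 P_{gq}\big|_{a_s^5n_f^4}=\frac{80}{81}\,C_F\,E_4,\qquad
 P_\ps\big|_{a_s^5n_f^4}=\frac{16}{81}\,C_F\,(m_4-5P_0E_4).
\end{equation}
At $N=2$, for example, $P_0=1$,
$E_4=-\frac{2147}{972}-\frac{52}9\zeta_3+8\zeta_4$ and
$m_4=-\frac{344}{243}-\frac{64}9\zeta_3+8\zeta_4$.

\section*{Conclusion}

Equations (\ref{main}) and (\ref{split}) extend the leading-$n_f$ parts of
$C_{2,\ps}$, $C_{L,\ps}$, $P_{gq}$ and $P_\ps$ from three or four loops to all
orders. Together with the non-singlet results, they complete quark-initiated
unpolarized electromagnetic DIS at order $1/n_f$.

We have not calculated the lower powers of $n_f$, nor the $1/n_f$ corrections
to $P_{qg}$ and $C_{a,g}$. For physical $n_f$, the lower powers can dominate,
as they do for $C_{L,\ps}$ at three loops \cite{Moments}. Our formulae should
therefore be used as exact components of, and checks on, future four- and
five-loop calculations rather than as estimates of the full corrections.

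\end{document}
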